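\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathcal{E}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\allowdisplaybreaks

\begin{document}

\title{Conditional Extreme Value Models with Independent Factors:\\ Extremal Types Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditional extreme value models have no extremal types theorem: every distribution is a possible limit. We show that such theorems do hold when the random vector is built linearly from independent factors, although no density, moment or shape condition is imposed on the factors. For two linear forms, and a class of normalizations which contains the canonical Heffernan--Tawn family, the limit is normal or a linear combination of independent gamma variables whenever the scale tends to $0$ or $\infty$. We identify the remaining limits as well. For iid summands conditioned on their sum, an arbitrary centering and a monotone scale allow exactly five families of limits. For L\'evy processes no condition on the normalization is needed. In the Gumbel case the only limits are the Brownian bridge, the gamma bridges and a single jump, and one number computed from the cumulant generating function decides between them.
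\end{abstract}

\section{Introduction}
\subsection{Motivation and Overview}

Classical extreme value theory starts from an extremal types theorem: if normalized maxima converge at all, the limit belongs to a short list. The conditional extreme value model (CEVM) of \cite{HT04} and \cite{HR07} assumes that $(U-\beta(t))/\alpha(t)$ converges in law to a \emph{residual} $W$, given that another variable $S$ equals or exceeds a high threshold $t$. Here no such list exists. If $U=S^bW$ with $S$ exponential and independent of $W$, then $W$ is the residual, whatever its law. In applications the residual law is therefore estimated empirically, or it is simply taken to be Gaussian.

One might hope to import the missing structure from multivariate extreme value theory, either through the relations between the two models or through a standardization of the margins; see \cite{DR11}. The counterexamples of \cite{DJ17} show that neither route works in general. In several of them, log-periodic perturbations destroy conclusions which hold for smooth parametric distributions. This leads to the question whether the form of a conditional limit is dictated by the structure of a model, or merely reflects the regularity of the examples for which it has been computed.

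We answer this question for vectors which depend linearly on independent random variables with arbitrary laws. In Section \ref{sec:factor}, $U$ and $S$ are any two linear forms in finitely many independent factors, and we assume that $\alpha'\to0$ and that $\beta'$ converges. This covers the canonical normalization $\beta(t)=pt$, $\alpha(t)=t^b$, $b<1$. Theorem \ref{th:factor} lists all possible residuals. In particular, for $b\ne0$ the residual is normal or a linear combination of independent gamma variables. In Section \ref{sec:iid} the factors are iid and $S$ is their sum. Then it suffices that $\alpha$ is monotone, and Theorem \ref{th:iid} gives five families of limits. In Section \ref{sec:levy} we condition a L\'evy process on a large terminal value. Theorem \ref{th:levy} determines all limits, without any condition on the normalizing functions or on the L\'evy measure beyond the model itself.

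Earlier results on summands with a large sum mostly go in the opposite direction, from assumptions on the tail to a particular limit. \cite{AL11} describe the single big jump for subexponential laws. Gaussian behavior for densities with a smooth convex exponent is studied by \cite{BKR93} and, for a growing number of summands, by \cite{BC12}. \cite{Le15} examines the limit of $X_1/t$ given $X_1+X_2=t$ for smooth densities, with log-convexity and log-concavity as the main criteria. Closest to our work is the types theorem of \cite{BKR99}, by which an exponential family on the line has only normal, gamma and reflected gamma limits. It concerns exponential tilts of one variable. Convergence of conditional laws is a different hypothesis, since the tilts need not exist, and if they do, we have no a priori control of their convergence.

Our approach, prepared in Section \ref{sec:models}, is to average the conditional laws over the threshold in such a way that the factors become independent again. We show that the weights can always be chosen so that either one summand dominates, or the factors have a non-degenerate limit with exponential moments. In the second case the CEVM turns into an exact identity for the limit, related to the characterization of the gamma law by \cite{Lu55}, which we then solve. Section \ref{sec:concl} states what remains open.

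\section{Conditional Models for Sums}\label{sec:models}
\subsection{Conditional Extreme Value Models}

Let $X_1,\ldots,X_n$ be independent, $S=X_1+\dots+X_n$, and let $s^*$ be the right endpoint of $S$. We treat both customary ways of conditioning; their relation is discussed by \cite{RZ14}.
\begin{itemize}
\item[$(>)$] $Q_t:=P(\,\cdot\mid S>t)$ and $t\uparrow s^*$. As usual, $S$ is assumed to lie in the domain of attraction of an extreme value distribution with index $\gamma$. Thus, for some function $c>0$, $(S-t)/c(t)\Rightarrow Y$ under $Q_t$, where $P\{Y>y\}=(1+\gamma y)_+^{-1/\gamma}$ for $y\ge0$.
\item[$(=)$] $s^*=\infty$, $Q_t:=P(\,\cdot\mid S=t)$ is a regular conditional law, and $t\to\infty$ through a Borel set which carries the law of $S$. No domain of attraction condition is imposed.
\end{itemize}

\begin{definition}\label{def:cev}
A random vector $U=(U_1,\ldots,U_m)$ follows a CEVM with residual $W$ if there are real Borel functions $\alpha>0$ and $\beta$ such that
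\begin{equation}\label{eq:cev}
\Big(\frac{U_i-\beta(t)}{\alpha(t)}\Big)_{1\le i\le m}\Rightarrow W\quad\text{under } Q_t,
\end{equation}
where $W$ takes values in $\R^m$ and $W_1$ is non-degenerate. In scheme $(>)$ this convergence is required jointly with $(S-t)/c(t)\Rightarrow Y$.
\end{definition}

We use the threshold as the parameter. Finiteness of $W$ is condition (ii*) of \cite{DJ17}, so their class $\mathit{CEV}^*$ is included. We say that $W$ is \emph{of the type of} $\zeta$ if it has the law of $b+a\zeta$ for some $a>0$ and $b\in\R$.

We need the following standard facts about scheme $(>)$; see \cite{dHF06}, Chapter 1. If $\gamma>0$, then $s^*=\infty$, the tail of $S$ is regularly varying, and $S/t=1+\gamma(S-t)/c(t)+o_P(1)$. If $\gamma<0$, then $s^*<\infty$, the distribution function of $s^*-S$ is regularly varying at $0$ with index $-1/\gamma$, and $c(t)\sim-\gamma(s^*-t)$. If $\gamma=0$, then locally uniformly in $y\in\R$
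\begin{equation}\label{eq:gumbel}
\frac{c(t+yc(t))}{c(t)}\to1,\qquad \frac{P\{S>t+yc(t)\}}{P\{S>t\}}\to\e^{-y},
\end{equation}
and $c(t)=o(t)$ if $s^*=\infty$.

\subsection{Mixing over the Threshold}

A sequence of probability measures $P_k$, carrying the variables of the model and a random threshold $T$, is called a \emph{remote mixture} if the conditional law given $T=t$ is $Q_t$ and $T\to s^*$ in $P_k$-probability.

Let $g\ge0$ be continuous and non-decreasing with $g(-\infty)=0$ and $0<Eg(S)<\infty$. Then $g(S)\,dP/Eg(S)$ is a mixture of the $Q_t$. In scheme $(=)$ take $T=S$. In scheme $(>)$ give $T$ the conditional distribution function $g(\min(t,S))/g(S)$, so that the joint law is proportional to $1_{\{S>t\}}\,dP\,dg(t)$. In both schemes
\begin{equation}\label{eq:remote}
\text{the probability of }\{T\le t_0\}\text{ is at most } g(t_0)/Eg(S).
\end{equation}

\begin{lemma}\label{lem:transfer}
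Assume \eqref{eq:cev}, let $(P_k)$ be a remote mixture and put $Z=(U-\beta(T))/\alpha(T)$.
\begin{enumerate}
\item $Z\Rightarrow W$, and in every joint weak limit of $Z$ with functions of $T$, the limit of the latter is independent of $W$.
\item There is $\eta>0$ such that, for all functions $A_k\ge0$ and $B_k$ of $T$, with probability tending to one,
\[
P_k\big(|B_k+A_kZ_1|\ge\eta(A_k+|B_k|)\,\big|\,T\big)\ge\eta .
\]
\item If $(U_1-b_k)/r_k$ is tight for constants $b_k$ and $r_k>0$, then so are
\begin{equation}\label{eq:AB}
A_k=\alpha(T)/r_k\quad\text{and}\quad B_k=(\beta(T)-b_k)/r_k .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For bounded continuous $f$ we have $E_k(f(Z)\mid T)\to Ef(W)$ in probability, which gives (i). Choose two bounded open intervals at positive distance which are both charged by $W_1$. If $\eta$ is small, then for all $a\ge0$ and $b\in\R$ the inequality $|b+az|\ge\eta(a+|b|)$ holds throughout at least one of them. This gives (ii). Assertion (iii) follows from (ii), because $(U_1-b_k)/r_k=B_k+A_kZ_1$.
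\end{proof}

\subsection{Choice of the Weights}

For a partial sum $V$ of the $X_i$ let $\kappa_V(\lambda)=\log E\e^{\lambda V}$. Put $\kappa=\kappa_S$ and $\lambda^*=\sup\{\lambda\ge0:\kappa(\lambda)<\infty\}$. Under $dP_\lambda=\e^{\lambda S-\kappa(\lambda)}dP$ the $X_i$ are independent. For $\lambda>0$ this is the mixture with $g(s)=\e^{\lambda s}$, and in scheme $(>)$
\begin{equation}\label{eq:T}
T=S-\Ex/\lambda
\end{equation}
with a standard exponential variable $\Ex$ independent of the $X_i$.

We call $V$ \emph{steep} if $\lambda^*=\infty$ or $\kappa_V(\lambda^*)=\infty$. Then $S$ is steep too, and $\lambda t_0-\kappa(\lambda)\to-\infty$ as $\lambda\uparrow\lambda^*$ for all $t_0<s^*$. By \eqref{eq:remote}, the $P_\lambda$ form a remote mixture along every sequence $\lambda\uparrow\lambda^*$. For steep $V$ define
\begin{equation}\label{eq:theta}
\theta_V:=\limsup_{\lambda\uparrow\lambda^*}d(\lambda)^2\kappa_V''(\lambda)\in[0,\infty],\qquad d(\lambda):=\min(\lambda,\lambda^*-\lambda).
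\end{equation}
Let $\theta:=\theta_S$ if $S$ is steep and $\theta:=0$ otherwise.

The next three lemmas do not assume a CEVM. The first uses a point selection familiar from blow-up arguments; compare the doubling lemma of \cite{PQS07}.

\begin{lemma}\label{lem:tilt}
Let $V=X_1+\dots+X_l$ be steep with $\theta_V>0$. There are $\lambda_k\to\lambda^*$ and $r_k>0$ such that, under $P_{\lambda_k}$, the variables $(X_i-E_{\lambda_k}X_i)/r_k$, $i\le l$, converge to independent variables $\xi_i$. Their cumulant generating functions $K_i$ are finite on an interval $\Lambda$, and $K=K_1+\dots+K_l$ has the following properties.
\begin{enumerate}
\item If $\theta_V=\infty$, then $\Lambda=\R$, $K''(0)=1$, $K''\le4$ and $\lambda_kr_k\to\infty$. If also $\limsup_{\lambda\uparrow\lambda^*}\kappa_V''(\lambda)=\infty$, which is automatic for $\lambda^*<\infty$, then $r_k\to\infty$.
\item If $\theta_V<\infty$ and $\lambda^*<\infty$, then $r_k=1/(\lambda^*-\lambda_k)$, $\Lambda=(-\infty,1)$ and $K''(u)\le\theta_V(1-u)^{-2}$, with equality at $u=0$.
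\item If $\theta_V<\infty$ and $\lambda^*=\infty$, then $r_k=1/\lambda_k$, $\Lambda=(-1,\infty)$ and $K''(u)\le\theta_V(1+u)^{-2}$, with equality at $u=0$.
\end{enumerate}
For $u\in\Lambda$, $(P_{\lambda_k+u/r_k})$ is a remote mixture under which the same variables converge to independent $\xi_i^u$ with laws $\e^{ux-K_i(u)}P\{\xi_i\in dx\}$. Up to the passage to a subsequence, $(\lambda_k,r_k)$ depends only on $\kappa_V$.
\end{lemma}
\begin{proof}
Let $\sigma=(\kappa_V'')^{1/2}$. In case (i) choose $\mu_k\to\lambda^*$ with $\sigma(\mu_k)d(\mu_k)\ge4k$, and with $\sigma(\mu_k)\to\infty$ if $\limsup\sigma=\infty$. Start at $\lambda=\mu_k$. As long as some $\lambda'$ satisfies $|\lambda'-\lambda|\le k/\sigma(\lambda)$ and $\sigma(\lambda')>2\sigma(\lambda)$, replace $\lambda$ by $\lambda'$. All points examined are within $2k/\sigma(\mu_k)\le d(\mu_k)/2$ of $\mu_k$. Since $\sigma$ is bounded there, the procedure stops at some $\lambda_k$. With $r_k=\sigma(\lambda_k)\ge\sigma(\mu_k)$ we get $\lambda_kr_k\ge2k$ and $\kappa_V''(\lambda_k+u/r_k)/r_k^2\le4$ for $|u|\le k$. In cases (ii) and (iii) let $(\lambda_k)$ attain the upper limit in \eqref{eq:theta}.

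In each case the cumulant generating functions of the normalized variables vanish at $0$ together with their first derivatives, and their second derivatives are locally uniformly bounded on $\Lambda$. Hence the moment generating functions are locally uniformly bounded on $\Lambda$. Along a subsequence the laws converge, and by uniform integrability so do their tilts and all moments of the tilts. The assertions follow.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $V=X_1+\dots+X_l$ be steep with $\theta_V=0$. If $\lambda^*=\infty$, then $X_1,\ldots,X_l$ have finite right endpoints, which we assume to be $0$. Let $\hat X$ and $\check X$ be the largest and the second largest of $|X_1|,\ldots,|X_l|$, with $\check X=0$ if $l=1$. Then for all $C>1$, as $\lambda\uparrow\lambda^*$,
\[
\sup_{z>0}P_\lambda\{z\le\hat X\le Cz\}\to0,\qquad P_\lambda\{C\check X>\hat X\}\to0 .
\]
If $\lambda^*<\infty$, then $\max_{i\le l}X_i\to\infty$ in probability and the negative parts of the $X_i$ are tight.
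\end{lemma}
\begin{proof}
Call $X_i$ diffuse if $\sup_{z>0}P_\lambda\{z\le|X_i|\le Cz\}\to0$ for all $C$, and write $\kappa_i=\kappa_{X_i}$.

Let $\lambda^*<\infty$. Integration of $\kappa_i''=o((\lambda^*-\lambda)^{-2})$ gives $\kappa_i'=o((\lambda^*-\lambda)^{-1})$, so $(\lambda^*-\lambda)X_i\to0$ in $P_\lambda$-probability. If $\kappa_i(\lambda^*)<\infty$, then $X_i$ is tight. For the other indices, of which there is at least one, $X_i\to\infty$ in probability, and we claim that $X_i$ is diffuse. If not, then $P_{\lambda_k}\{z_k\le X_i\le Cz_k\}\ge\delta>0$ along a sequence, and necessarily $z_k\to\infty$ and $(\lambda^*-\lambda_k)z_k\to0$. Put $\mu_k=\lambda^*-1/z_k<\lambda_k$. As $\kappa_i$ increases near $\lambda^*$, the law of $X_i$ under $P_{\lambda_k}$ has density at most $\e^C$ on $[z_k,Cz_k]$ with respect to its law under $P_{\mu_k}$. Thus $P_{\mu_k}\{(\lambda^*-\mu_k)X_i\ge1\}\ge\delta\e^{-C}$, a contradiction.

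Let $\lambda^*=\infty$. Since $\kappa_i''=o(\lambda^{-2})$, the right endpoint $\kappa_i'(\infty)$ is finite. If it is $0$, then $\kappa_i$ is non-increasing and $\lambda X_i\to0$ in probability. The same argument with $\mu_k=1/z_k>\lambda_k$ shows that every $X_i$ is diffuse.

In both cases $\hat X$ is attained by a diffuse variable with probability tending to one. This and the independence of the $X_i$ give the two limits.
\end{proof}

Heavy-tailed distributions always exhibit a single big jump along some sequence of thresholds; see \cite{FK07} and \cite{DFK08}. We need the following version, whose proof borrows their use of exponential weights with a subadditive exponent.

\begin{lemma}\label{lem:jump}
Suppose that $S$ is not steep. There are a remote mixture $(P_k)$ and a probability vector $\pi$ such that $P_k-\sum_i\pi_iP_{i,k}\to0$ in total variation, where the laws $P_{i,k}$ with $\pi_i>0$ have the following properties: $X_i\to\infty$ in probability, and $(X_j)_{j\ne i}$ is independent of $X_i$ and distributed as under $P_{\lambda^*}$. In scheme $(>)$ with $\lambda^*=0$, moreover, $(X_j)_{j\ne i}$ is independent of $(X_i,T)$ and $S-T\to\infty$ in probability.
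\end{lemma}
\begin{proof}
Write $E^*$ for the expectation under $P_{\lambda^*}$. For $\eps>0$ let $h(x)=\exp(\eps\min(x^+,R))-1$. Since $E^*\e^{\eps S}=\infty$, we can choose $R$ such that $\sum_iE^*h(X_i)=\sqrt\eps$. Let $\eps=1/k\to0$. From $1+h(S)\le\prod_i(1+h(X_i))$ we obtain
\[
E^*\Big(h(S)-\sum_ih(X_i)\Big)^+\le\e^{\sqrt\eps}-1-\sqrt\eps=o(\sqrt\eps).
\]
For $x>0$ we have $(\log h)'(x)\le\eps+1/x$ almost everywhere, so
\begin{equation}\label{eq:h}
h(x-C)/h(x)\ge1-C\big(\eps+1/(x-C)\big),\qquad x>C>0 .
\end{equation}
For $L>C$ the events $\{X_i>L,\ \sum_{j\ne i}|X_j|\le C\}$ are disjoint, and $h(L)=o(\sqrt\eps)$. Apply \eqref{eq:h} on these events and let $\eps\to0$, $L\to\infty$, $C\to\infty$ in this order. It follows that $E^*h(S)\ge(1-o(1))\sqrt\eps$, and therefore $E^*|h(S)-\sum_ih(X_i)|=o(\sqrt\eps)$.

Let $P_k$ be the mixture with $g(s)=\e^{\lambda^*s}h(s)$, which is remote by \eqref{eq:remote}. Let $dP_{i,k}$ be proportional to $h(X_i)\,dP_{\lambda^*}$, and $\pi_i=\lim E^*h(X_i)/\sqrt\eps$ along a subsequence. If $\pi_i>0$, then $P_{i,k}\{X_i\le L\}\le h(L)/E^*h(X_i)\to0$. This proves the first assertion.

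In scheme $(>)$ with $\lambda^*=0$, the conditional law of $T$ is the normalized restriction of $dh$ to $(0,S)$. By \eqref{eq:h}, $S-T\to\infty$ in probability, and under $P_{i,k}$ we may replace $(0,S)$ by $(0,X_i)$ with a vanishing error in total variation.
\end{proof}

\section{Linear factor models}\label{sec:factor}

After rescaling the factors, any two linear forms in independent variables can be written as
\[
S=X_1+\dots+X_n,\qquad U=X_0+\rho_1X_1+\dots+\rho_nX_n,
\]
where $X_0$ collects the factors which do not enter $S$. Under all the above mixtures $X_0$ keeps its law and is independent of the other variables.

\begin{theorem}\label{th:factor}
Let $X_0,\ldots,X_n$ be independent with arbitrary laws and $s^*=\infty$. Suppose that $U$ follows a CEVM in either scheme, with continuously differentiable normalizing functions such that $\alpha'(t)\to0$ and $\beta'(t)\to p\in\R$. Then $W$ is of the type of one of the following variables:
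\begin{enumerate}
\item a standard normal variable $N$;
\item a linear combination of at most $n+1$ independent gamma variables;
\item $X_0+\sigma N$ with $\sigma\ge0$ and $N$ independent of $X_0$;
\item $X_0+\sum_{i:\rho_i\ne p}(\rho_i-p)X_i^*+p\Ex/\lambda^*$, where $\lambda^*<\infty$, the terms are independent, and $X_i^*$ has the law $\e^{\lambda^*x}P\{X_i\in dx\}/E\e^{\lambda^*X_i}$. The last term is present only in scheme $(>)$ with $\lambda^*>0$.
\end{enumerate}
If $\alpha(t)\to0$ or $\alpha(t)\to\infty$, then (i) or (ii) holds.
\end{theorem}

\begin{proof}
\textbf{Step 1: scheme $(>)$.} If $\lambda^*>0$, fix $\lambda_0\in(0,\lambda^*)$, replace $P$ by $P_{\lambda_0}$ and add the factor $X_{n+1}=-\Ex/\lambda_0$ with $\rho_{n+1}=0$. By \eqref{eq:T}, the new model satisfies the hypotheses in scheme $(=)$. Its critical exponent is $\lambda^*-\lambda_0$, and tilting by this amount turns $X_{n+1}$ into $-\Ex/\lambda^*$. So the assertion follows from the one for scheme $(=)$.

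If $\lambda^*=0$, merge factors with equal $\rho_i$ and apply Lemma \ref{lem:jump}. If $I$ is the index of the large factor, then $U=\rho_IS+O_P(1)$, whereas $U/T\to p$ by \eqref{eq:cev}. For $\gamma>0$ the limit of $S/T$ has no atoms, which forces $\rho_I=p=0$ with probability tending to one. For $\gamma=0$ we have $S/T\to1$, and again $\rho_I=p$.

If $p=0$, then up to a vanishing error in total variation $U$ has its original law and is independent of $T$. By Lemma \ref{lem:transfer}, in the limit $U=B+AW$, where $(A,B)$ is independent of $U$ and also independent of $W$. Conditioning on $(A,B)$ shows that $W$ is of the type of $U$, which is (iv). Here $\alpha(T)\Rightarrow A\in(0,\infty)$. If $p\ne0$, then $\gamma=0$, and $c(T)\to\infty$ because $S-T\to\infty$. Hence $(U-pS)/c(T)\to0$ in probability. Therefore $(U-pt_k)/c(t_k)\Rightarrow pY$ under $Q_{t_k}$ for some $t_k\to\infty$, and (ii) holds by convergence of types.

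\medskip\noindent
\textbf{Step 2: identification of $W$.} From now on we use scheme $(=)$. Replacing $U$ by $U-pS$, we may assume $p=0$. Let $S_0$ be the sum of the factors $X_i$, $i\ge1$, with $\rho_i=0$. After merging and renumbering, the others are $X_1,\ldots,X_l$ with distinct $\rho_i\ne0$, and $S=S_0+V$ with $V=X_1+\dots+X_l$. Redefine $\alpha$ and $\beta$ to be constant to the left of some large $t_0$. Since their derivatives are bounded and tend to $0$,
\begin{equation}\label{eq:lip}
\delta(t):=\sup_{x\ne0}\frac{|\alpha(t)-\alpha(t-x)|+|\beta(t)-\beta(t-x)|}{|x|}\to0,\qquad t\to\infty .
\end{equation}

Let $(P_k)$ be a remote mixture under which $S_0,X_0,\ldots,X_l$ are independent, up to a vanishing error in total variation. Suppose that $(X_i-b_{i,k})/r_k\Rightarrow\xi_i$ for $0\le i\le l$. We claim:
\begin{equation}\label{eq:ident}
\text{if }\ \zeta=\xi_0+\textstyle\sum_{i=1}^l\rho_i\xi_i\ \text{ is non-degenerate, then $W$ is of the type of $\zeta$.}
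\end{equation}
Indeed, take $b_k=b_{0,k}+\sum\rho_ib_{i,k}$ in \eqref{eq:AB}. Along a subsequence we get $\zeta=B+AW$ with $(A,B)$ independent of $W$. By \eqref{eq:lip}, the pair $(A_k,B_k)$ changes only by $o_P(1)$ if $T=S$ is replaced by $S_0+b_{1,k}+\dots+b_{l,k}$. So $(A,B)$ is also independent of $\zeta$. Conditioning on $(A,B)$ proves \eqref{eq:ident} and shows that $A>0$. In particular, $r_k=1$ is impossible if $\alpha$ tends to $0$ or $\infty$. As (iii) and (iv) will arise only with $r_k=1$, this gives the last assertion of the theorem.

\medskip\noindent
\textbf{Step 3: $V$ is not steep.} If $S$ is steep, use $P_\lambda$ with $\lambda\uparrow\lambda^*$. Otherwise use Lemma \ref{lem:jump}; since $U/S\to0$, the large factor must be $S_0$. In both cases \eqref{eq:ident} applies with $r_k=1$, $\xi_0=X_0$ and $\xi_i=X_i^*$. The variable $\zeta$ is non-degenerate because $U$ is. This gives (iv).

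\medskip
From now on $V$ is steep. Call the model \emph{exceptional} if $\lambda^*=\infty$, $\limsup_{\lambda\to\infty}\kappa_V''(\lambda)<\infty$ and $X_0$ is non-degenerate. If it is not exceptional and $\theta_V>0$, then either $X_0$ is constant or $r_k\to\infty$ in Lemma \ref{lem:tilt}, so we may take $\xi_0=0$.

\medskip\noindent
\textbf{Step 4: the model is exceptional, or $\theta_V=\infty$.} In the exceptional case take $r_k=1$, $\lambda_k\to\infty$ and $\xi_0=X_0$, and extract limits $\xi_i$ as in the proof of Lemma \ref{lem:tilt}. Otherwise use part (i) of that lemma, with $\xi_0=0$. In both cases $K_1'',\ldots,K_l''$ are bounded on $\R$. Hence the $M_i(z)=E\e^{z\xi_i}$, $1\le i\le l$, are entire functions of order at most $2$. Put $\zeta^u=\xi_0+\sum\rho_i\xi_i^u$. Applying \eqref{eq:ident} to $P_{\lambda_k+u/r_k}$, we find $a(u)>0$ and $b(u)$ with
\begin{equation}\label{eq:stable}
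\zeta^u\stackrel d=b(u)+a(u)\zeta^0
\end{equation}
for all $u$. We show that $\xi_1,\ldots,\xi_l$ are normal or constant, which gives (iii) or (i).

We may assume that $M_0(v)=E\e^{v\xi_0}$ is finite on $\R$. To see this, let $\varphi$ be the characteristic function of $\xi_0$. If $a\equiv1$, cancel $\varphi$ near $0$ in \eqref{eq:stable}; by analyticity, \eqref{eq:stable} then holds with $0$ in place of $\xi_0$. If $a(u)\ne1$ for some $u$, let $q=\min(a(u),1/a(u))$. By \eqref{eq:stable}, $\log\varphi(v)-\log\varphi(qv)$ is analytic near $0$, and it vanishes at $0$. Summation over $v,qv,q^2v,\ldots$ shows that $\log\varphi$ is analytic near $0$. So the interval on which $M_0$ is finite is a neighborhood of $0$. By \eqref{eq:stable} it is invariant under multiplication by $q$, hence it is $\R$.

Now $M(v)=E\e^{v\zeta^0}$ is entire, and \eqref{eq:stable} reads
\[
M_0(v)\prod_{i=1}^l\frac{M_i(u+\rho_iv)}{M_i(u)}=\e^{b(u)v}M(a(u)v),\qquad v\in\mathbb C .
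\]
Suppose $M_i(z)=0$ for some $i\ge1$. Then $z\notin\R$, and the numbers $a(u)(z-u)/\rho_i$, $u\in\R$, are zeros of $M$ with pairwise different arguments. This is impossible, because $M$ has at most countably many zeros. By Hadamard's theorem, a zero-free entire function of order at most $2$ is the exponential of a polynomial of degree at most $2$. Thus $\xi_i$ is normal or constant.

\medskip\noindent
\textbf{Step 5: the model is not exceptional and $0<\theta_V<\infty$.} Use Lemma \ref{lem:tilt} with $\xi_0=0$. Case (iii) of that lemma turns into case (ii) if we change the signs of $\xi_i$, $\rho_i$ and $u$. So we may assume $K_i''(u)\le\theta_V(1-u)^{-2}$ for $u<1$. Again \eqref{eq:stable} holds. With $F(v)=\log E\e^{v\zeta^0}$ it reads
\begin{equation}\label{eq:cgf}
\sum_{i=1}^l\big(K_i(u+\rho_iv)-K_i(u)\big)=b(u)v+F(a(u)v),\qquad u<1,\ v\in\R,
\end{equation}
where both sides may be $+\infty$. A comparison of variances gives $a(u)=O(1/|u|)$ as $u\to-\infty$.

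Let $u_i=\sup\{u:K_i(u)<\infty\}\ge1$. Suppose that all $u_i$ are infinite. Then $F$ is finite on $\R$. Differentiating \eqref{eq:cgf} twice in $v$ and setting $v=-u/\rho_i$, we get
\[
\rho_i^2K_i''(0)\le a(u)^2F''\big(-ua(u)/\rho_i\big)\to0,\qquad u\to-\infty,
\]
for every $i$. This contradicts $K''(0)>0$. So $u_i<\infty$ for some $i$, and replacing $\zeta^u$ by $-\zeta^u$ if necessary, we may assume $\rho_i>0$ for such an $i$.

Compare the right endpoints of the intervals on which the two sides of \eqref{eq:cgf} are finite. This shows that $1/a(u)$ is proportional to $\min_{i:\rho_i>0}(u_i-u)/\rho_i$. Hence, on some open interval, $a(u)$ is proportional to $1/(u_*-u)$ with $u_*\ge1$. There the cumulants satisfy
\[
\sum_{i=1}^l\rho_i^jK_i^{(j)}(u)=C_j(u_*-u)^{-j},\qquad j=2,\ldots,l+1,
\]
with constants $C_j$. Differentiate the $j$th equation $l+1-j$ times. The matrix $(\rho_i^j)$ is invertible, because the $\rho_i$ are distinct and non-zero. So each $K_i^{(l+1)}$ is a multiple of $(u_*-u)^{-l-1}$, and $K_i''(u)$ equals $a_i(u_*-u)^{-2}$ plus a polynomial. By analyticity this holds for all $u<1$, and the polynomial vanishes since $K_i''(-\infty)=0$. Thus $\xi_i$ is constant or a shifted gamma variable with shape $a_i$, which gives (ii).

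\medskip\noindent
\textbf{Step 6: the model is not exceptional and $\theta_V=0$.} We show that this cannot happen. If $\lambda^*=\infty$, then $X_0$ is constant. After shifting $S_0$, $U$ and $\beta$, we may then assume that $X_0=0$ and that $X_1,\ldots,X_l$ have right endpoint $0$. For any $\lambda^*$, Lemma \ref{lem:spread} now gives a constant $C$ such that $\hat X/C\le|U|\le C\hat X$ with $P_\lambda$-probability tending to one.

Let $\omega=\alpha+|\beta|>0$. By Lemma \ref{lem:transfer}(i) and (ii), $|U|/\omega(S)$ lies in a fixed compact subset of $(0,\infty)$ with probability bounded away from $0$. By \eqref{eq:lip}, $|\omega(S)-\omega(S_0)|\le l\delta(S)\hat X$. So the same is true of $\hat X/\omega(S_0)$. As $S_0$ and $\hat X$ are independent under $P_\lambda$, this contradicts the first limit in Lemma \ref{lem:spread}.
\end{proof}

\begin{example}
All four cases occur; we use scheme $(=)$. Gaussian $X_1,\ldots,X_n$ with unequal $\rho_i$ give (i) and (iii).

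For (ii), let $X_0=0$, $\rho_n=0$, let $X_i$ be gamma distributed with shape $a_i$ and scale $1$ for $i<n$, and let $X_n$ have a density proportional to $\exp(-x+2\sqrt x)$ on $(0,\infty)$. Given $S=t$, the vector $(X_i/\sqrt t)_{i<n}$ has a density proportional to
\[
\exp\Big(2\big(t-\sqrt t\textstyle\sum x_i\big)^{1/2}-2\sqrt t\Big)\prod x_i^{a_i-1},\qquad x_i>0,\ \sum x_i<\sqrt t .
\]
The exponential factor converges to $\exp(-\sum x_i)$ and is bounded by it. So \emph{every} finite linear combination of independent gamma variables is a residual for $\alpha(t)=\sqrt t$.

For (iv), let instead $X_n$ be standard exponential and $E\e^{X_i}<\infty$ for $i<n$. With $V=S-X_n$, the conditional law of $(X_i)_{i<n}$ is proportional to $\e^V1_{\{V<t\}}dP$, and it converges without normalization. \qed
\end{example}

\section{Identically distributed summands}\label{sec:iid}

In this section $n\ge2$, the components of $X=(X_1,\ldots,X_n)$ are iid, and $(X_1,\ldots,X_m)$ follows a CEVM for some $1\le m\le n$. For $m=1$ this is the bivariate model for $(X_1,S)$. We take the $Q_t$ to be exchangeable. No smoothness is assumed for $\alpha$ and $\beta$. Let $e_I$ denote a uniformly chosen coordinate vector of $\R^n$.

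We first show that in the Gumbel case the overshoot is negligible.

\begin{lemma}\label{lem:over}
In scheme $(>)$ with $\gamma=0$ we have $c(t)=o(\alpha(t))$. If $W_1$ has moments of all orders, then $W$ and $Y$ are independent.
\end{lemma}
\begin{proof}
Let $q=\alpha/c$. The variable $(S-n\beta(t))/\alpha(t)$ is tight and $Y$ is non-degenerate, so $\ell:=\liminf q>0$. Consequently $(t-n\beta(t))/\alpha(t)$ is bounded, and $(X_i-t/n)/\alpha(t)$ is tight.

Let $y>0$ and $t'=t+(y+o(1))c(t)$. Under $Q_{t'}$, the variable $(X_1-\beta(t))/\alpha(t)$ converges to the law of $W_1$ given $Y>y$. By convergence of types, as in \cite{HR07}, $\alpha(t')/\alpha(t)$ has a limit $\psi(y)\in[0,\infty)$. By \eqref{eq:gumbel}, both $q(t+yc(t))/q(t)$ and $q(t)/q(t-yc(t))$ tend to $\psi(y)$. Iterating $t\mapsto t+yc(t)$ and using $\ell>0$, we see that $\psi(y)\ge1$.

Suppose $q(t_k)\to\ell<\infty$ with $t_k\uparrow s^*$, and put $c_k=c(t_k)$. The second ratio shows $\psi(y)\le1$. Hence $q(t_k+yc_k)\to\ell$ for all $y\in\R$. By tightness there is a constant $C$, independent of $y$, such that the intervals $J_y$ with center $(t_k+yc_k)/n$ and radius $Cc_k$ satisfy
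\[
P\{X_1\in J_y\}^n\ge\tfrac12P\{S>t_k+yc_k\}\ge\tfrac13\e^{-y}P\{S>t_k\}
\]
for all large $k$. Consider the boxes $J_y\times J_{-y}\times J_0^{n-2}$ for $y=3nCj$, $1\le j\le j_0$. They are disjoint, and eventually each has probability at least $P\{S>t_k\}/3$. They lie in $\{S\ge t_k-nCc_k\}$, whose probability is asymptotic to $\e^{nC}P\{S>t_k\}$. For $j_0>3\e^{nC}$ this is a contradiction. Thus $q\to\infty$.

Now let $W_1$ have all moments. Every limit point of $((X_i-\beta(t))/\alpha(t))_{i\le n}$ has a constant sum, which must be $nEW_1$. So $(t-n\beta(t))/\alpha(t)$ converges, and after a shift of $W$ we may take $\beta(t)=t/n$. Since $t'-t=o(\alpha(t))$, the law of $W$ given $Y>y$ is then the law of $\psi(y)W$. Hence $E|W_1|^j\ge\e^{-y}\psi(y)^jE|W_1|^j$ for all $j$, and $\psi(y)=1$.
\end{proof}

\begin{proposition}\label{prop:limit}
Consider scheme $(=)$, or scheme $(>)$ with $\gamma=0$.
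\begin{enumerate}
\item If $\theta=0$, then $W$ is of the type of the first $m$ coordinates of $e_I$.
\item If $\theta>0$, then case (i) or (ii) of Lemma \ref{lem:tilt} applies to $V=S$, and $W_1$ has moments of all orders. With $\tau=\xi_1+\dots+\xi_n$, one can realize the variables so that
\begin{equation}\label{eq:key}
\xi_i-\tau/n=A\,(W_i-EW_1),\quad i\le m,\qquad W\text{ independent of }(\tau,A).
\end{equation}
Here $P\{A>0\}>0$, and $(\tau,A)$ is a subsequential weak limit of $\big((T-\kappa'(\lambda_k))/r_k,\ \alpha(T)/r_k\big)$ under $P_{\lambda_k}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:over}, $(S-t)/\alpha(t)\to0$ under $Q_t$ in both schemes. First we exclude the case $\lambda^*=\infty$, $\theta<\infty$. There $s^*=\kappa'(\infty)<\infty$, so we are in scheme $(>)$. The variable $\lambda X_1$ has bounded variance under $P_\lambda$, so $\lambda\alpha(T)$ is tight by Lemma \ref{lem:transfer}(iii). But then $\Ex=\lambda\alpha(T)\cdot(S-T)/\alpha(T)\to0$, which is absurd.

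Let $\theta=0$, so that $\lambda^*<\infty$ and $s^*=\infty$. Lemma \ref{lem:spread} or Lemma \ref{lem:jump} provides a remote mixture under which the distance of $X/S$ from the set of coordinate vectors tends to $0$. The same then holds under $Q_{t_k}$ for some $t_k\to\infty$, and $X/S\Rightarrow e_I$ by exchangeability. Since $(\max X_i-\min X_i)/\alpha(t_k)$ is tight, so is $S/\alpha(t_k)=t_k/\alpha(t_k)+o_P(1)$. Along a subsequence, therefore, $X/\alpha(t_k)\Rightarrow ae_I$ with a constant $a\ge0$. In view of \eqref{eq:cev}, $\beta(t_k)/\alpha(t_k)$ converges and $a>0$. This proves (i).

Let $\theta>0$. As $\lambda_kr_k\to\infty$, we have $(S-T)/r_k\to0$. Apply Lemma \ref{lem:transfer} with $b_k=\kappa'(\lambda_k)/n$. Along a subsequence we obtain $\xi_i=B+AZ_i$ for $i\le n$, where $(Z_1,\ldots,Z_m)=W$ is independent of $(A,B,\tau)$. By exchangeability, each single $Z_i$ has the law of $W_1$ and is independent of $(A,B,\tau)$. Since $\xi_1$ and $\xi_2$ are independent and non-degenerate, $P\{A>0\}>0$. On an event $\{A>\eps,|B|<1/\eps\}$ of positive probability we have $|W_1|\le(|\xi_1|+1/\eps)/\eps$, so $W_1$ has all moments. Taking conditional expectations given $(A,B,\tau)$ in $\tau=nB+A\sum Z_i$ yields $\tau/n=B+A\,EW_1$, and \eqref{eq:key} follows.
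\end{proof}

For $u\in\Lambda$ let $P^u$ and $E^u$ refer to the tilt of this limit model by $\e^{u\tau-K(u)}$. Under $P^u$ the $\xi_i$ are still iid, $W$ keeps its law, and \eqref{eq:key} remains true. We shall also use the following consequence of Lemma \ref{lem:tilt}(ii):
\begin{equation}\label{eq:tangent}
\text{if } K''(u)=a(u_*-u)^{-2}\text{ for } u<1,\text{ then } u_*=1\text{ and } a=\theta .
\end{equation}
Indeed, $K''$ touches its upper bound at $u=0$, so values and derivatives agree there.

\begin{theorem}\label{th:iid}
Let $X_1,\ldots,X_n$ be iid with an arbitrary law, and let $(X_1,\ldots,X_m)$ follow a CEVM in which $\alpha$ is eventually monotone. Then $W$ is of the type of the first $m$ coordinates of the vector $\Xi$ given by
\[
\begin{array}{lll}
\gamma=0\text{ or scheme }(=), & \theta=\infty: & \Xi=(N_i-\bar N)_{i\le n},\\
\gamma=0\text{ or scheme }(=), & 0<\theta<\infty: & \Xi=D_\theta,\\
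\gamma=0\text{ or scheme }(=), & \theta=0: & \Xi=e_I,\\
\gamma>0: & & \Xi=(1+\gamma Y)\,e_I,\\
\gamma<0: & & \Xi=-(1+\gamma Y)\,D_{-1/\gamma}.
\end{array}
\]
Here $N_1,\ldots,N_n$ are iid standard normal with average $\bar N$, and $D_\theta$ has the Dirichlet law with parameters $(\theta/n,\ldots,\theta/n)$. In scheme $(>)$ the representation holds jointly with $Y$, which is independent of $(N_i)$, $D_\theta$ and $e_I$.
\end{theorem}

\begin{proof}
\textbf{The case $\gamma>0$.} We have $P\{X_1>2t\}=O(P\{S>t\})$, so by regular variation $P\{X_1>\eps t\}=O(P\{S>t\})$ for all $\eps>0$. Thus, under $Q_t$, two summands exceed $\eps t$ with vanishing probability. The negative parts are tight, since each $X_i$ is stochastically larger under $Q_t$ than under $P$. By exchangeability, $X/t\Rightarrow(1+\gamma Y)e_I$. Now use convergence of types.

\medskip\noindent
\textbf{The case $\gamma<0$.} By Karamata's Tauberian theorem \citep[Theorem $1.7.1'$]{BGT87}, a distribution function on $[0,\infty)$ is regularly varying at $0$ with index $a$ if and only if its Laplace--Stieltjes transform is regularly varying at $\infty$ with index $-a$. Hence the distribution function of $s^*/n-X_1$ is regularly varying at $0$ with index $a=-1/(n\gamma)$. So $((s^*/n-X_i)/(s^*-t))_{i\le n}$ converges under $Q_t$ to the law with density proportional to $\prod x_i^{a-1}$ on $\{x_i>0,\ \sum x_i<1\}$. This is the law of $(1+\gamma Y)D_{-1/\gamma}$, and again convergence of types applies.

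\medskip
In the remaining cases $W$ is independent of $Y$ by Lemma \ref{lem:over} and Proposition \ref{prop:limit}, which also settles $\theta=0$. Let $\theta>0$, and shift $W$ so that $EW_1=0$. The support of $(\tau,A)$ inherits the monotonicity of $\alpha$: for any two of its points, $(s-s')(a-a')\ge0$ if $\alpha$ is non-decreasing, and $\le0$ if $\alpha$ is non-increasing. Second moments in \eqref{eq:key} give
\begin{equation}\label{eq:var}
\frac{n-1}{n^2}\,K''(u)=E^uA^2\cdot EW_1^2 .
\end{equation}

\noindent
\textbf{The case $\theta=\infty$.} Let $\alpha$ be non-decreasing; otherwise reverse the direction of $u$. The derivative of $E^uA^2$ is the covariance of $A^2$ and $\tau$ under $P^u$, which is non-negative. By \eqref{eq:var}, $K''(u)$ increases to some $\sigma^2\in[1,4]$ as $u\to\infty$. Then $K(u+v)-K(u)-vK'(u)\to\sigma^2v^2/2$, so under $P^u$ the centered $\xi_i$ converge to independent normal variables, and $\tau\to\infty$ in probability. By the monotonicity of the support, $A$ converges in $P^u$-probability to its essential supremum $a^*>0$. This is finite, because $E^uA^2$ is bounded. In the limit, \eqref{eq:key} says that $a^*W$ has the law of $\sigma n^{-1/2}(N_i-\bar N)_{i\le m}$.

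\medskip\noindent
\textbf{The case $0<\theta<\infty$.} Here $r_k\to\infty$. As $P\{A>0\}>0$, $\alpha$ is unbounded and hence non-decreasing. The bound on $K''$ gives $K'(-\infty)>-\infty$, so $\xi_1$ is bounded below. Shift the $\xi_i$, and with them $\tau$ and $K$, so that the support $\Sigma$ of $\xi_1$ has minimum $0$. This does not affect \eqref{eq:key}.

Let $w>0$ be the essential supremum of $W_1$. It is finite, because $\xi_1\le\tau$. Then $H:=\tau/n+Aw$ is the conditional essential supremum of $\xi_1$ given $(\tau,A)$. Therefore, almost surely,
\begin{equation}\label{eq:H}
H\in\Sigma,\qquad \xi_1\le H\le\tau .
\end{equation}
Let $G$ be the support of $(\tau,H)$. By the monotonicity of the support of $(\tau,A)$,
\begin{equation}\label{eq:strict}
(s,h),(s',h')\in G,\ s<s'\quad\Longrightarrow\quad h<h' .
\end{equation}
If $x\in\Sigma$, then every neighborhood of $(x,0,\ldots,0)$ is charged by $(\xi_i)$. By \eqref{eq:H}, it follows that $(x,x)\in G$.

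We claim that $\Sigma=[0,\infty)$. Otherwise there are $x\in\Sigma$ and $\eps>0$ with $(x,x+\eps)\cap\Sigma=\emptyset$. A point $(s,h)\in G$ with $x<s<x+\eps$ would satisfy $h\le x$ by \eqref{eq:H} and $h>x$ by \eqref{eq:strict}. So the support of $\tau$, which contains $x+\Sigma$, misses $(x,x+\eps)$. Hence $0$ is isolated in $\Sigma$.

Let $x_1=\min(\Sigma\setminus\{0\})$. The event $\{0<\tau<2x_1\}$ has positive probability, and on it $\xi_1\in\{0,\tau\}$, so that $A|W_1|\ge x_1/n$. By independence, $|W_1|$ is almost surely bounded away from $0$. Thus $A$ is bounded by a multiple of $|\xi_1-\tau/n|$. Looking at $(\xi_i)$ near $(x_1,\ldots,x_1)$, we find $(nx_1,x_1)\in G$. Since $(x_1,x_1)\in G$, this contradicts \eqref{eq:strict} and proves the claim.

Now $(x,x)\in G$ for all $x\ge0$, so \eqref{eq:H} and \eqref{eq:strict} give $H=\tau$. That is, $A$ is a positive multiple of $\tau$. Then \eqref{eq:var} says that $K''$ is proportional to $K''+K'^2$. As $K'$ and $K''$ are positive, $K''=K'^2/a$ for some $a>0$, and $K'(u)=a/(u_*-u)$. By \eqref{eq:tangent}, the $\xi_i$ are gamma distributed with shape $\theta/n$. Finally, by \eqref{eq:key}, $W$ is a positive multiple of $(\xi_i/\tau-1/n)_{i\le m}$, and $(\xi_i/\tau)_{i\le n}$ has the law of $D_\theta$.
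\end{proof}

In particular, for the bivariate model of $(X_1,S)$ in the Gumbel case, the limit measure is a product measure, and its first factor is of normal, Beta$(\theta/n,\theta-\theta/n)$ or Bernoulli$(1/n)$ type.

\begin{example}
The five lines of Theorem \ref{th:iid} are realized, in this order, by normal, gamma, lognormal, Pareto and negative gamma summands, with $\alpha(t)=1,\ t,\ t,\ t$ and $|t|$. All values of $\theta$ and $\gamma$ are obtained. \qed
\end{example}

\section{L\'evy processes}\label{sec:levy}

In the last proof, monotonicity served only to identify the random scale $A$ in \eqref{eq:key}. If $S$ can be split into arbitrarily many iid summands, then $A$ is determined by a law of large numbers, and the assumption can be dropped.

\begin{theorem}\label{th:levy}
Let $(L_s)_{0\le s\le1}$ be any real L\'evy process and $S=L_1$. Suppose that, for some Borel functions $\alpha>0$ and $\beta$, the finite-dimensional distributions of
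\[
\big((L_s-s\beta(t))/\alpha(t)\big)_{s\in\mathbb Q\cap[0,1]}
\]
under $Q_t$ converge to those of a real-valued process $(W_s)$ which is not deterministic. In scheme $(>)$ assume joint convergence with $(S-t)/c(t)$. Then $(W_s)$ has the law of $(bs+a\,\Xi_s)$ for some $a>0$ and $b\in\R$, where
\[
\begin{array}{lll}
\gamma=0\text{ or scheme }(=), & \theta=\infty: & \Xi\text{ is a Brownian bridge},\\
\gamma=0\text{ or scheme }(=), & 0<\theta<\infty: & \Xi_s=\Gamma_{\theta s}/\Gamma_\theta,\\
\gamma=0\text{ or scheme }(=), & \theta=0: & \Xi_s=1_{\{s\ge\upsilon\}},\\
\gamma>0: & & \Xi_s=(1+\gamma Y)1_{\{s\ge\upsilon\}},\\
\gamma<0: & & \Xi_s=-(1+\gamma Y)\,\Gamma_{-s/\gamma}/\Gamma_{-1/\gamma}.
\end{array}
\]
Here $\Gamma$ is a standard gamma process and $\upsilon$ is uniform on $(0,1)$. In scheme $(>)$ the representation holds jointly with $Y$, which is independent of the bridge, of $\Gamma$ and of $\upsilon$.
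\end{theorem}
\begin{proof}
Let $n$ run through the large factorials. The increments $X_i=L_{i/n}-L_{(i-1)/n}$ are iid. They follow a CEVM with $m=n$ and scale function $\alpha$, whose residual $W^{(n)}$ is the vector of increments of $W$. Its components are identically distributed, and non-degenerate because some $W_s$ is. The quantities $\kappa$, $\theta$ and $\gamma$ do not depend on $n$.

The cases $\gamma\ne0$ and $\theta=0$ of Theorem \ref{th:iid} were proved without monotonicity. They identify $W^{(n)}$ for every $n$, and the constants are consistent because $W^{(n)}$ arises from the finer increments by summation. Independence of $W$ and $Y$ for $\gamma=0$ was also proved without monotonicity.

It remains to treat $\theta>0$ in the setting of Proposition \ref{prop:limit}(ii). Subtracting a linear function, we may assume $EW_s=0$. By a diagonal argument, \eqref{eq:key} holds for all $n$ with the same law of $(\tau,A)$. Fix $n\ge4$. By \eqref{eq:key}, the two quantities
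\[
E^u(\xi_1-\xi_2)^4=\frac2nK^{(4)}(u)+\frac{12}{n^2}K''(u)^2,\qquad
E^u\big[(\xi_1-\xi_2)^2(\xi_3-\xi_4)^2\big]=\frac4{n^2}K''(u)^2
\]
are constant multiples of $E^uA^4$. Hence $y=K''>0$ satisfies $y''=Cy^2$ on $\Lambda$ for some $C\in\R$. (Passing from regression identities to differential equations in this way is a classical device; see \citealp{LL60}.)

If $\theta=\infty$, then $y$ is bounded on $\R$ and convex or concave, so $y\equiv1$. Thus the $\xi_i$ are normal with variance $1/n$, and as $n\to\infty$
\begin{equation}\label{eq:lln1}
A^2\cdot\sum_{i=1}^n\big(W_i^{(n)}\big)^2=\sum_{i=1}^n(\xi_i-\tau/n)^2\Rightarrow1 .
\end{equation}

If $\theta<\infty$, then $y(-\infty)=0$. A positive concave function cannot have this limit, so $C>0$. Then $y$ is convex and increasing with $y'(-\infty)=0$. Integration gives $y'^2=\frac23Cy^3$ and $y(u)=a(u_*-u)^{-2}$. By \eqref{eq:tangent}, after a shift the $\xi_i$ are gamma distributed with shape $\theta/n$, and $\tau$ with shape $\theta$. Since $P\{\xi_1\le\eps/n\}\to1$ for every $\eps>0$, \eqref{eq:key} gives
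\begin{equation}\label{eq:lln2}
\frac A\tau\cdot\Big(-n\min_{i\le n}W_i^{(n)}\Big)=1-\frac{n\min_i\xi_i}{\tau}\Rightarrow1 .
\end{equation}

In \eqref{eq:lln1} and \eqref{eq:lln2} the two factors on the left are non-negative and independent, and the law of the first does not depend on $n$. So the first factor is almost surely positive, and the characteristic function of its logarithm has modulus one. Hence it is constant. By \eqref{eq:key}, $W^{(n)}$ is a positive multiple, not depending on $n$, of $(\xi_i-\tau/n)_{i\le n}$ in the first case and of $(\xi_i/\tau-1/n)_{i\le n}$ in the second. These are the increments of a Brownian bridge and of $\Gamma_{\theta s}/\Gamma_\theta-s$, respectively.
\end{proof}

\begin{example}
The five limits arise, in this order, for Brownian motion, a gamma process, a compound Poisson process with lognormal jumps, one with Pareto jumps, and the negative of a gamma process. \qed
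\end{example}

\section{Conclusion}\label{sec:concl}

In a general CEVM the residual law is arbitrary, but for linear models with independent factors it is severely restricted. Irregular factor distributions can prevent convergence. Under the hypotheses of our theorems they cannot create new limits. In particular, if the canonical Heffernan--Tawn model with $b\ne0$ holds for two linear forms on their original scale, the residual law lies in a finite-dimensional family. Larger families arise only for $b=0$, when some factors survive in the limit without rescaling. For iid sums and L\'evy processes in the Gumbel case, the number $\theta$ in \eqref{eq:theta} places the single big jump and the Gaussian limit at the two ends of the Dirichlet family.

Three questions remain open. First, we do not know whether the monotonicity of $\alpha$ can be dropped in Theorem \ref{th:iid}. For $m\ge4$ the fourth moment argument of Section \ref{sec:levy} still shows that the $\xi_i$ in \eqref{eq:key} are normal or gamma, so only the independent scalar factor $A$ is undetermined. Second, Theorem \ref{th:factor} does not cover scale functions of the order of $t$, for which Dirichlet limits appear. Third, we have determined the possible limits but not their domains of attraction, since the proofs use the conditional laws only after averaging over the threshold.

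\end{document}
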